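\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\f}{\varphi}
\newcommand{\SD}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hc}{\mathsf{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sol}{Sol}

\title{Complex Path Integrals and Quantum Phases in Infinite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that complex path integrals capture all analytic solutions of the Schwinger--Dyson equations on an infinite lattice. The result covers polynomial scalar theories whose leading term is on-site, in any dimension and at arbitrary complex couplings. We then examine the conjectured collapse of the solution set in the thermodynamic limit. For nearest-neighbour ferromagnetic actions it fails at every coupling: a continuum of linearly independent phases survives, each translation invariant and reflection positive across links. Reflection positivity across sites does force a collapse. A tempered solution with this property lives on the real cycle and is a Gibbs probability measure. For the symmetric quartic action, at most two extremal translation-invariant phases then remain.
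\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to describe by complex path integrals the solutions of a scalar theory with infinitely many degrees of freedom. Ferrante, Guralnik, Guralnik and Pehlevan \cite{FGGP} proposed that integration cycles account for every solution of the Schwinger--Dyson equations and label the quantum phases. They worked out zero-dimensional models and sketched an extension to higher dimensions. For finitely many variables, completeness of the cycles is a theorem \cite{Pham,Hien}. In infinite volume, \cite{GGG,GG} assume that the solutions collapse to a discrete family, and \cite{GG} leaves the determination of this collapse open. To our knowledge, neither completeness nor collapse has been settled on an infinite lattice.

Let $X$ be a countable graph of bounded degree, with distance $d$. We consider the weight $e^{-S}$, where
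\begin{equation}\label{action}
S=\sum_{x\in X}\frac{g}{n}\,\f_x^n+W,\qquad n\ge3,\quad g\in\C\setminus\{0\}.
\end{equation}
Here $W$ is a formal sum of distinct nonconstant monomials of degree less than $n$, with uniformly bounded complex coefficients. Distinct sites occurring in one monomial are adjacent. This includes finite-range interactions on $\Z^D$, in Euclidean or real time. We write $r=n-1$ throughout.

A \emph{solution} is a linear functional $L$ on polynomials in the fields such that
\begin{equation}\label{SD}
L(\SD_xF)=0,\qquad \SD_xF=(\partial_xS)F-\partial_xF,
\end{equation}
for all $x$ and $F$. It is \emph{normalized} if $L(1)=1$. Its generating functional is $Z[J]=\sum_aL(\f^a)J^a/a!$, where $a$ runs over multi-indices of finite support. We measure growth on a finite set $\Lambda\subset X$ by the bound
\begin{equation}\label{growth}
|L(\f^a)|\le A\,(A|a|^s)^{|a|}\qquad(\operatorname{supp}a\subset\Lambda),
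\end{equation}
with $A\ge1$ and $s>0$. We call $L$ \emph{analytic} if $Z$ converges near $J=0$ for each finite set of sources. Equivalently, \eqref{growth} holds with $s=1$ and $A=A(\Lambda)$. We call $L$ \emph{tempered} if \eqref{growth} holds with some $s$ and $A$ independent of $\Lambda$. There are three main results.

\begin{description}
\item[Completeness (Theorem \ref{complete}):] Analytic solutions correspond bijectively to path integrals over infinite cycles. In a finite region, such an integral is an ordinary contour integral with entire wave functions on the boundary. No positivity or smallness is assumed.
\item[Persistence (Theorem \ref{persist}):] For a real nearest-neighbour ferromagnetic action, every one-site cycle with real moments and nonzero period gives a phase in infinite volume. These phases form an $(n-2)$-parameter family. They are linearly independent and reflection positive across links.
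\item[Collapse (Theorem \ref{collapse}):] For a real action on $\Z^D$, a normalized tempered solution that is reflection positive across sites is a Gibbs probability measure on real fields.
\end{description}

Section \ref{sec:red} shows that the equations improve the growth of their own solutions. Section \ref{sec:path} uses this to cut a finite region out of a solution and so obtain its path integral. Sections \ref{sec:link} and \ref{sec:site} treat the two kinds of reflection, and Section \ref{sec:ex} gives examples. Section \ref{sec:sum} compares the results with earlier work. Two analytic lemmas are proved in the appendix.

\section{Reduction of Correlators}\label{sec:red}

Write $\partial_xS=g\f_x^r+U_x$. The polynomial $U_x$ has degree at most $r-1$ and involves only $x$ and its neighbours. The moduli of its coefficients sum to at most a constant $u$. We write $F\equiv G$ if $F-G$ is a finite sum of terms $\SD_xF_x$. A monomial is \emph{reduced} if all its exponents are less than $r$.

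\paragraph{Free Data}
The operators $\SD_x$ commute. For any multi-index $m$ and reduced $\f^b$,
\[
\SD^m\f^b=g^{|m|}\f^{rm+b}+\text{terms of lower degree}.
\]
These polynomials therefore form a basis, and those with $m\ne0$ span the polynomials $\equiv0$. So every polynomial is equivalent to exactly one combination of reduced monomials.

\paragraph{Cost of the Reduction}
Let $a$ be supported in a finite set $\Lambda$, with $|a|=k\ge1$. Fix an integer $R\ge1$, or $R=\infty$, and put
\[
\Omega=\{x:d(x,\Lambda)<R\},\qquad \Lambda_R=\{x:d(x,\Lambda)\le R\}.
\]
Starting from $\f^a$, we apply the following step to each monomial $\f^b$ that is not reduced on $\Omega$. Choose $x\in\Omega$ at which $m=b_x$ is \emph{largest}, and use
\begin{equation}\label{step}
g\,\f^b\equiv(m-r)\,\f^{b-ne_x}-U_x\,\f^{b-re_x}.
\end{equation}
Here $e_x$ is the unit multi-index, and the first term is absent if $m=r$. The degree drops at each step, so the process ends.

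To control the coefficients, give $\f^b$ the weight
\[
w(b)=C^{|b|}\prod_{y\in\Omega}(b_y!)^{1/n},\qquad C=\max\{1,(1+2ru)/|g|\}.
\]
The weight of $\sum c_b\f^b$ is $\sum|c_b|w(b)$. The first term on the right of \eqref{step} has weight
\[
(m-r)\,C^{-n}\,[m(m-1)\cdots(m-r)]^{-1/n}\,w(b)\le C^{-n}w(b).
\]
In the second term, removing $r$ powers of $\f_x$ divides the weight by at least $C^r(m/r)^{r/n}$, because $m-r+1\ge m/r$. Inserting at most $r-1$ fields multiplies it by at most $C^{r-1}(2m)^{(r-1)/n}$, because no exponent in $\Omega$ then exceeds $2m$. So the second term has weight at most $2ruC^{-1}w(b)$. After division by $g$, the step does not increase the weight. Since $w\ge1$, we end with
\begin{equation}\label{cost}
\f^a\equiv\sum_bc_b\f^b,\qquad \sum_b|c_b|\le C^k(a!)^{1/n}.
\end{equation}
Each $b$ here is supported in $\Lambda_R$, is reduced on $\Omega$, and has $|b|\le k$.

\paragraph{Improvement of Growth}
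Let $R$ be finite and $q=r/(r-1)$. A step removes at least $r$ fields at some distance $j$ from $\Lambda$. It inserts at most $r-1$ fields, at distance at most $j+1$. Hence $\sum_yb_yq^{d(y,\Lambda)}$ never increases. Its initial value is $k$, so each $b$ in \eqref{cost} has $|b|\le r|\Lambda_R|+kq^{-R}$. If a solution obeys \eqref{growth} on $\Lambda_R$, then
\begin{equation}\label{improved}
|L(\f^a)|\le A\,C^k(a!)^{1/n}\,(Ak^s)^{r|\Lambda_R|+kq^{-R}}.
\end{equation}
The exponent $s$ has been replaced by $1/n+sq^{-R}$, and $R$ is arbitrary. Call a functional \emph{regular} if it obeys \eqref{growth} for every finite $\Lambda$ and every $s>1/n$, with $A=A(\Lambda,s)$. We have proved the following, where part (c) is \eqref{cost} with $R=\infty$.

\begin{proposition}\label{free}
(a) Arbitrary values on the reduced monomials extend uniquely to a solution.
(b) Analytic solutions and tempered solutions are regular. In particular, tempered solutions are analytic.
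(c) A solution is tempered if its reduced moments obey \eqref{growth} uniformly in $\Lambda$.
\end{proposition}

\section{Solutions as Path Integrals}\label{sec:path}

Let $\Sol(X)$ be the space of analytic solutions. On a subset of $X$ we use the action formed by the terms of $S$ whose sites all lie in that subset. For finite $\Lambda$, call this action $S^\circ_\Lambda$. Let $S_\Lambda$ and $W_\Lambda$ be the sums of the terms of $S$ and $W$ having at least one site in $\Lambda$. Let $\partial\Lambda$ be the set of sites of $\Lambda$ with a neighbour outside $\Lambda$.

\begin{description}
\item[Entire Observables:]
Let $\E$ be the algebra of entire functions of finitely many fields that have order less than $n$. In terms of Taylor coefficients, $F\in\E$ means that $\sum_{|a|=k}|F_a|\le c^{k+1}k^{-k/p}$ for some $c$ and some $0<p<n$. This algebra is stable under derivatives and contains $e^{\pm W_\Lambda}$.

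A regular $L$ extends to $\E$ by $L(F)=\sum F_aL(\f^a)$. The series converges absolutely, as one sees by taking $1/n<s<1/p$. If $L$ is a solution, \eqref{SD} holds on $\E$ term by term. Applying
\[
j^jk^k\le(j+k)^{j+k}\le2^{j+k}j^jk^k
\]
to these series gives two further facts. First, $F\mapsto L(GF)$ is regular for each $G\in\E$. Second, applying a regular functional to some of the variables maps $\E$ into $\E$. By absolute convergence, regular functionals in disjoint variables can be applied in any order.

\item[One Site:]
For each of the $n$ roots of $g\zeta^n=1$, let $\ell_\zeta=\zeta\,[0,\infty)$, oriented outwards. Let $Y$ be the union of these rays. The one-site cycles form the space
\[
\Hc=\Big\{\gamma=\sum_\zeta\gamma_\zeta\ell_\zeta:\ \sum_\zeta\gamma_\zeta=0\Big\}\cong\C^{r}.
\]
Integration over $\gamma\in\Hc$ solves the equations of the action $g\f^n/n$, because the end terms at the origin cancel. The moments are
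\[
\int_\gamma\f^ke^{-g\f^n/n}\,d\f=n^{\frac{k+1}n-1}\,\Gamma\Big(\frac{k+1}n\Big)\sum_\zeta\gamma_\zeta\,\zeta^{k+1}.
\]
By Vandermonde's determinant, exactly one $\gamma\in\Hc$ has prescribed moments for $0\le k<r$.

\item[Cutting and Gluing:]
For $L\in\Sol(X)$, put $L'(F)=L(e^{W_\Lambda}F)$. This is defined by Proposition \ref{free}(b). The identity
\[
\SD_x(e^{W_\Lambda}F)=e^{W_\Lambda}\big[F\,\partial_x(S-W_\Lambda)-\partial_xF\big]
\]
shows that $L'$ is an analytic solution for $S-W_\Lambda$. The map $L\mapsto L'$ is a bijection onto such solutions, with inverse given by $e^{-W_\Lambda}$.

In $S-W_\Lambda$ the sites of $\Lambda$ are decoupled. Let $F$ and $P$ be polynomials in the fields inside and outside $\Lambda$. Proposition \ref{free}(a), applied on $\Lambda$, gives
\[
L'(FP)=\sum_b\lambda_b(F)\,L'(\f^bP).
\]
The sum is over reduced monomials on $\Lambda$, and the $\lambda_b$ are the decoupled solutions dual to them. By the one-site calculation, the $\lambda_b$ are the integrals over a basis of $\Hc^{\otimes\Lambda}$. Each $P\mapsto L'(\f^bP)$ lies in $\Sol(X\setminus\Lambda)$, and these exterior solutions can be prescribed freely. We obtain an isomorphism
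\begin{equation}\label{glue}
\begin{gathered}
G_\Lambda:\ \Hc^{\otimes\Lambda}\otimes\Sol(X\setminus\Lambda)\ \xrightarrow{\ \sim\ }\ \Sol(X),\\
G_\Lambda(\Gamma\otimes B)(F)=B\Big(\int_\Gamma F\,e^{-S_\Lambda}\,d\f_\Lambda\Big).
\end{gathered}
\end{equation}
No partition function has been divided out, so Lee--Yang zeros cause no difficulty.

\item[Infinite Cycles:]
For $\zeta=(\zeta_x)_{x\in\Lambda}$, put $\ell_\zeta=\prod_x\ell_{\zeta_x}$. An \emph{infinite cycle} assigns to every finite nonempty $\Lambda$ and every such $\zeta$ a function $\Psi_{\Lambda,\zeta}\in\E$ of the fields in $\partial\Lambda$. We require two conditions.
\begin{enumerate}
\item For each $x\in\Lambda$, the sum of $\Psi_{\Lambda,\zeta}$ over $\zeta_x$ is zero.
\item Let $\mu_\Lambda$ be the complex measure on $Y^\Lambda$ equal to $e^{-S^\circ_\Lambda}\Psi_{\Lambda,\zeta}\,d\f$ on $\ell_\zeta$. Then $\mu_\Lambda$ is the marginal of $\mu_{\Lambda'}$ whenever $\Lambda\subset\Lambda'$.
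\end{enumerate}
On $Y$ we have $g\f^n=|g||\f|^n$. Thus $\exp(c\sum_x|\f_x|^n)$ is $|\mu_\Lambda|$-integrable for small $c>0$, and $L(F)=\int F\,d\mu_\Lambda$ defines an analytic functional. To check \eqref{SD}, enlarge $\Lambda$ until $x\in\Lambda\setminus\partial\Lambda$ and integrate by parts in $\f_x$. The end terms cancel by condition 1. Lemma \ref{moments}(a) shows that $L$ determines every $\mu_\Lambda$, and hence every $\Psi_{\Lambda,\zeta}$.

Conversely, let $L\in\Sol(X)$. Expand $G_\Lambda^{-1}L=\sum_\zeta\ell_\zeta\otimes B_\zeta$ and put
\[
\Psi_{\Lambda,\zeta}=B_\zeta\big(e^{S^\circ_\Lambda-S_\Lambda}\big).
\]
This function lies in $\E$, depends only on $\partial\Lambda$, and satisfies condition 1. By \eqref{glue}, $\mu_\Lambda$ has the moments of $L$. The same holds for the marginal of $\mu_{\Lambda'}$, so condition 2 follows from Lemma \ref{moments}(a).
\end{description}

This proves our first result.

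\begin{theorem}\label{complete}
For every action \eqref{action}, the formula
\[
Z[J]=\sum_\zeta\int_{\ell_\zeta}e^{-S^\circ_\Lambda+J\cdot\f}\;\Psi_{\Lambda,\zeta}(\f_{\partial\Lambda})\,d\f\qquad(\operatorname{supp}J\subset\Lambda)
\]
is a linear bijection from infinite cycles onto analytic solutions. Moreover, \eqref{glue} is an isomorphism for every finite $\Lambda$.
\end{theorem}

For finite $X=\Lambda$, this is the known identity $\Sol(X)\cong\Hc^{\otimes X}$. We record three consequences.

\paragraph{Local Groups}
By Fubini's theorem, $G_\Lambda$ is the composition of one-site gluings in any order. So a copy of $\mathsf{GL}(\Hc)=\mathsf{GL}(n-1,\C)$ acts on $\Sol(X)$ for each site, and different copies commute.

\paragraph{Independence of Cycles}
Say that $L$ \emph{has cycle $\gamma$} if $L\in G_{\{x\}}(\gamma\otimes\Sol(X\setminus\{x\}))$ for every $x$. Then $L=G_\Lambda(\gamma^{\otimes\Lambda}\otimes B)$ for each $\Lambda$, with $B$ depending on $\Lambda$. On an infinite graph, nonzero solutions with pairwise non-proportional cycles $\gamma_1,\dots,\gamma_p$ are linearly independent. To see this, fix $i$. For each $j\ne i$, choose a linear form on $\Hc$ that vanishes on $\gamma_j$ but not on $\gamma_i$. With $|\Lambda|=p-1$, the tensor product of these forms isolates the $i$th term of any linear relation.

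\paragraph{Non-Analytic Solutions}
Let $L$ be any solution. By Proposition \ref{free} and the finite case, some cycle integral for $S^\circ_\Lambda$ has the same reduced moments on $\Lambda$. The reduction of a fixed polynomial $F$ uses only finitely many equations. So this integral equals $L(F)$ once $\Lambda$ is large. Every solution, whatever its growth, is thus a limit of finite-volume path integrals.

\section{Link Reflections and the Persistence of Phases}\label{sec:link}

Let $X=\Z^D$. A plane $x_i=t$ is a \emph{site plane} if $t\in\Z$ and a \emph{link plane} if $t\in\Z+\frac12$. Its reflection $\theta$ acts on polynomials antilinearly, by $\f_x\mapsto\f_{\theta x}$. We call $L$ \emph{link positive} if, for every link plane in every direction,
\[
L(\theta F\cdot F)\ge0
\]
for all polynomials $F$ supported on one closed side. \emph{Site positivity} is defined in the same way. Either property gives a Cauchy--Schwarz inequality, and for normalized $L$,
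\begin{equation}\label{CS}
|L(F)|^2\le L(\theta F\cdot F).
\end{equation}
For regular $L$, these inequalities extend to $\E$ by truncating Taylor series.

In this section we take
\begin{equation}\label{nn}
S=\sum_xV(\f_x)-\kappa\sum_{\langle xy\rangle}\f_x\f_y,\qquad\kappa\ge0,
\end{equation}
with $V$ real of degree $n\ge3$, not necessarily bounded below. For $\gamma\in\Hc$, let $\nu$ be the complex measure $e^{-V}d\f$ along $\gamma$. Call $\gamma$ \emph{admissible} if $\nu(1)=1$ and all moments of $\nu$ are real. The one-site equations are real, so the admissible cycles are parametrized by $(\nu(\f),\dots,\nu(\f^{n-2}))\in\R^{n-2}$.

Let $\K$ be the convex set of normalized, translation-invariant, link-positive solutions. We construct an extreme point of $\K$ for each admissible $\gamma$. The obstacle is that $\nu$ is not positive, so the partition function might be very small. The reflection methods of \cite{FILS} turn out to need only the reality of its moments.

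\begin{description}
\item[Positivity on a Torus:]
On a torus of side $2^j\ge4$, put $[F]=\int Fe^{\kappa\sum\f_x\f_y}\prod_xd\nu(\f_x)$. Cut the torus into halves along link planes. Each cut bond joins a site $x$ to $\theta x$. The integral $[\,\cdot\,]_+$ over one half has real moments, as its convergent expansion in $\kappa$ shows. Expanding the cut bonds gives, for $F$ supported in that half,
\begin{equation}\label{squares}
[\theta F\cdot F]=\sum_m\frac{\kappa^{|m|}}{m!}\,\big|[F\f^m]_+\big|^2\ge0.
\end{equation}
Here $m$ runs over multi-indices on the ends of the cut bonds in that half.

\item[Lower Bound on the Partition Function:]
The term $m=0$ gives $[1]\ge[1]_+^2$. The same identity applies to any product of circles and intervals that is halved along link planes. All sides are powers of two, so we can keep halving until one site remains. There the partition function is $\nu(1)=1$. Hence $[1]\ge1$, and we may define $\langle F\rangle=[F]/[1]$.

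\item[Chessboard Estimate:]
Put $M_0=1$. For $k\ge1$ put
\[
M_k=\int|\f|^ke^{D\kappa|\f|^2}\,d|\nu|\le c^k(k!)^{1/n}.
\]
We claim that
\begin{equation}\label{chess}
|\langle\f^a\rangle|\le\prod_xM_{a_x}.
\end{equation}
Let $\rho(a)$ be the left side divided by the right side. If $a$ is constant on the torus, then $\rho(a)\le1$. This follows from $[1]\ge1$ and $\sum|\f_x\f_y|\le D\sum|\f_x|^2$.

Now maximize $\rho$ over the finitely many $a$ with entries below a given bound. Cauchy--Schwarz gives $\rho(a)^2\le\rho(a^+)\rho(a^-)$, where $a^\pm$ keeps one half of $a$ and reflects it onto the other. So $a^\pm$ are maximizers whenever $a$ is. Start from one site, and repeatedly reflect in a face of a box on which the maximizer is constant. The box doubles each time, and we reach a constant maximizer. This proves \eqref{chess}.

\item[Thermodynamic Limit:]
Put
\[
Q_{x,k}=\big(\f_x^k-\nu(\f^k)\big)\exp\Big(-\kappa\f_x\sum_{y\sim x}\f_y\Big).
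\]
The exponential removes the bonds at $x$. By \eqref{glue}, an analytic solution has cycle $\gamma$ exactly when
\begin{equation}\label{cycle}
L(PQ_{x,k})=0\quad\text{for all $x$, $k$ and all polynomials $P$ free of $\f_x$}.
\end{equation}
Indeed, both conditions say that the functional with those bonds removed has $\nu$ as a tensor factor.

Let $\K_\gamma$ be the set of $L\in\K$ that obey the bound \eqref{chess} and the condition \eqref{cycle}. Under that bound, \eqref{cycle} survives pointwise limits by dominated convergence. So $\K_\gamma$ is convex and compact for pointwise convergence of moments. The torus functionals are translation invariant and satisfy \eqref{SD}, \eqref{squares}, \eqref{chess} and \eqref{cycle}. A subsequence therefore converges to a point of $\K_\gamma$.

\item[Extremality:]
Suppose $L=pL_1+(1-p)L_2\in\K_\gamma$, with $L_1,L_2\in\K$ and $0<p<1$. Put $F_0=\f^a$ and $F_{j+1}=\theta_jF_j\cdot F_j$, choosing each link plane with $F_j$ on one side. By \eqref{CS} and the link positivity of $L_2$, for $j\ge1$,
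\[
|L_1(\f^a)|^{2^j}\le L_1(F_j)\le p^{-1}L(F_j)\le p^{-1}\Big(\prod_xM_{a_x}\Big)^{2^j}.
\]
Letting $j\to\infty$ shows that $L_1$ obeys \eqref{chess}. The same holds for $L_2$.

Next let $F=PQ_{x,k}$, and choose a link plane with $x$ and $F$ on one side. Then $\theta F\cdot P$ is free of $\f_x$, so $L(\theta F\cdot F)=0$. Both $L_i(\theta F\cdot F)$ are nonnegative, so both vanish. By \eqref{CS}, $L_i(F)=0$.

Thus $L_1,L_2\in\K_\gamma$. The Krein--Milman theorem gives an extreme point of $\K_\gamma$, which is therefore extreme in $\K$.

\item[Clustering at Small Hopping:]
Choose $\eta>0$ with $|\nu(e^{J\f})|\ge\frac12$ for $|J|\le\eta$. Insert sources $|J_x|\le\eta$ on the torus, divide by $\prod_x\nu(e^{J_x\f})$, and expand in the factors $e^{\kappa\f_x\f_y}-1$. The result is the partition function $\Xi$ of a gas of site-disjoint connected bond sets $E$. For $\kappa\le1$ each factor has modulus at most $\kappa e^{|\f_x|^2+|\f_y|^2}$. The activities therefore obey $|v(E)|\le(c\kappa)^{|E|}$, and for small $\kappa$,
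\[
\sum_{E'\text{ meeting }E}|v(E')|\,e^{2|E'|}\le|E|.
\]
Under this condition the Koteck\'y--Preiss theorem \cite{KP} writes $\log\Xi$ as a sum of cluster terms $\Phi(\mathcal C)$, with
\[
\sum_{\mathcal C\text{ meeting }E}|\Phi(\mathcal C)|\,e^{\|\mathcal C\|}\le|E|,\qquad \|\mathcal C\|=\sum_{E'\in\mathcal C}|E'|.
\]
Each term is analytic in the sources and depends only on those in $\mathcal C$. The terms involving two distinct sites $x,y$ thus sum to at most $e^{-d(x,y)}$ in modulus. By Cauchy's estimate, a connected correlator with multi-index $a$ containing $x$ and $y$ is bounded by $a!\,\eta^{-|a|}e^{-d(x,y)}$. This bound passes to the limit.
\end{description}

Together with the independence of cycles, these steps prove the second result.

\begin{theorem}\label{persist}
Consider \eqref{nn} for any $D\ge1$ and $\kappa\ge0$. For each admissible $\gamma$, the periodic path integrals have a subsequential limit in $\K$ that is tempered and has cycle $\gamma$. There is also a tempered extreme point of $\K$ with cycle $\gamma$. Solutions belonging to distinct admissible cycles are linearly independent. For $\kappa$ below a positive threshold, locally uniform in $\gamma$, the connected correlators of the periodic limit decay exponentially.
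\end{theorem}

So the thermodynamic limit does not reduce the solutions to a discrete family.

\section{Site Reflections and the Collapse to the Real Cycle}\label{sec:site}

Now let \eqref{action} be any real finite-range action on $\Z^D$, with sites called adjacent when they lie within a fixed range. Let $L$ be normalized, tempered and site positive. We do not assume translation invariance. We show that $L$ comes from a probability measure on real fields.

\begin{description}
\item[The Cycle is Real:]
Fix $x$ and a site plane through it. For $F$ supported on one closed side, the functional $p\mapsto L(\theta F\cdot F\,p(\f_x))$ is nonnegative on squares $\bar pp$. By Hamburger's theorem it is given by a positive measure on $\R$. Every monomial has the form $\theta G\cdot F$. By polarization, for any polynomial $P$ the numbers $L(P\f_x^k)$ are the moments of a complex measure on $\R$. Regularity of $L$ bounds its absolute moments by $A(Ak^s)^k$ for any $s>1/n$.

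On the other hand, write $G_{\{x\}}^{-1}L=\sum_\zeta\ell_\zeta\otimes B_\zeta$. For $P$ free of $\f_x$,
\[
L(P\f_x^k)=\sum_\zeta\int_{\ell_\zeta}\f^ke^{-g\f^n/n}\psi_\zeta(\f)\,d\f,\qquad \psi_\zeta=B_\zeta\big(Pe^{-W_{\{x\}}}\big).
\]
Apply Lemma \ref{moments}(b) to the difference of the two measures. It gives $\psi_\zeta=0$ for non-real $\zeta$. Since $\psi_\zeta(0)=B_\zeta(P)$, we get $B_\zeta=0$ for those $\zeta$.

The $B_\zeta$ sum to zero and $L\ne0$, so there must be two real roots $\zeta$. Hence $n$ is even, $g>0$, and $L$ has cycle $\R$.

\item[The Variation Sits on the Boundary:]
The measures of Theorem \ref{complete} now take the form
\begin{equation}\label{realmu}
\mu_\Lambda=e^{-S^\circ_\Lambda}\,\Psi_\Lambda(\f_{\partial\Lambda})\,d\f\quad\text{on }\R^\Lambda.
\end{equation}
The factor $e^{-S^\circ_\Lambda}$ is positive. Integrating out the interior fields therefore leaves the total variation unchanged:
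\begin{equation}\label{boundary}
\|\mu_\Lambda\|=\|\mu_{\partial\Lambda}\|.
\end{equation}

\item[A Rough Bound:]
Let $\Delta$ be any set of $N$ sites, and put $z=\int_\R e^{-gt^n/n}dt$. Then $L=G_\Delta(\R^\Delta\otimes B)$, where $B(P)=z^{-N}L(e^{W_\Delta}P)$. The density of $\mu_\Delta$ at $t\in\R^\Delta$ is thus
\[
z^{-N}e^{-\sum_xgt_x^n/n}\;L\Big(e^{W_\Delta(\f)-W_\Delta(t,\f_{X\setminus\Delta})}\Big).
\]
For a constant $c$ independent of $\Delta$, the function inside $L$ has modulus at most
\[
\exp\Big(c\sum_{x\in\Delta}|t_x|^r\Big)\exp\Big(c\sum_{y\in\Delta_1}(1+|\f_y|^r)\Big).
\]
Apply Lemma \ref{rough} on $\Delta_1$, which has $O(N)$ sites, and integrate over $t$. For every $\delta>0$ we obtain
\begin{equation}\label{TV}
\|\mu_\Delta\|\le\exp(K_\delta N^{1+\delta}).
\end{equation}

\item[Multiple Reflections:]
Let $F$ be a finite sum of exponentials $c_je^{it_j\cdot\f}$ with real $t_j$, supported in the cube $[0,l]^D$. Suppose $|F|\le1$ on real fields. Apply \eqref{CS} repeatedly, reflecting each time in a face of the current box, $m$ times in each direction. This gives a function $F_m$ on $\Lambda=[0,2^ml]^D$, with $|F_m|\le1$ on real fields.

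Here $|\partial\Lambda|=O(2^{m(D-1)})$. By \eqref{boundary} and \eqref{TV} with $\delta=1/D$,
\[
|L(F)|^{2^{mD}}\le|L(F_m)|\le\|\mu_\Lambda\|\le\exp\big(K\,2^{m(D-1/D)}\big),
\]
where $K$ is independent of $m$. Letting $m\to\infty$ gives $|L(F)|\le1$.

Such functions $F$ determine the total variation norm. Indeed, a continuous function of compact support can be made periodic with a large period and then approximated by its Fej\'er sums. So every $\mu_\Lambda$ has total mass one and total variation at most one. It is therefore a probability measure.

\item[The Gibbs Property:]
Kolmogorov's theorem assembles the $\mu_\Lambda$ into a probability measure on $\R^{\Z^D}$. If $\Delta\subset\Lambda\setminus\partial\Lambda$, then by \eqref{realmu} the law of $\f_\Delta$ given $\f_{\Lambda\setminus\Delta}$ is proportional to $e^{-S_\Delta}d\f_\Delta$. Letting $\Lambda$ grow gives the Dobrushin--Lanford--Ruelle equations.
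\end{description}

We have reached the third result.

\begin{theorem}\label{collapse}
Let \eqref{action} be a real finite-range action on $\Z^D$. If it has a normalized, tempered, site-positive solution $L$, then $n$ is even and $g>0$. Moreover, $L$ has cycle $\R$ and is the moment functional of a Gibbs probability measure.
\end{theorem}

\paragraph{Transfer Matrix}
For \eqref{nn} with $\kappa>0$, the difference between the last two theorems is the sign of the transfer matrix. For $L\in\K$, the form $L(\theta F\cdot G)$ of a link plane defines a Hilbert space. Unit translation away from the plane defines the transfer matrix $T$ \cite{OS}. By translation invariance, $T\ge0$ means that $L(\theta F\cdot F)\ge0$ for the site plane $x_1=0$ and all $F$ supported in $x_1\ge1$.

This already gives full positivity for that plane. For $x_1=1$, the operator $\SD_x$ contains exactly one field of the plane, linearly and with coefficient $-\kappa$. By induction on the degree in those fields, any $F$ supported in $x_1\ge0$ can be written as
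\[
F=F'+\sum_{x_1=1}\SD_xF_x,
\]
with $F'$ supported in $x_1\ge1$ and each $F_x$ in $x_1\ge0$. The equations \eqref{SD} at $x$ and $\theta x$ then give $L(\theta F\cdot F)=L(\theta F'\cdot F')$. Hence every phase of Theorem \ref{persist} whose cycle is not a multiple of $\R$ violates $T\ge0$ in some direction.

\section{Lattice Examples}\label{sec:ex}

\subsection{Free Field}

The condition $n\ge3$ is needed for the improvement of growth. Take the massive free field on $\Z^D$, with propagator $\mathsf G$. Let $h$ be a nonzero classical solution, for instance a suitable exponential. Then
\[
Z[J]=e^{J\cdot\mathsf GJ/2}f(h\cdot J)
\]
solves the equations for every power series $f$. So an analytic solution need not be entire.

\subsection{Cubic Action}

For $V=\f^3/3$, the space $\Hc$ is two-dimensional, and the one-site generating functions are combinations of $\operatorname{Ai}$ and $\operatorname{Bi}$. By Theorem \ref{complete}, an independent $\mathsf{SL}(2,\C)$ acts on the solutions at every site.

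Although the action is unbounded below, Theorem \ref{persist} gives a link-positive phase for each value of $\nu(\f)\in\R$. This holds in every dimension and for every $\kappa\ge0$. By Theorem \ref{collapse}, none of these phases is site positive.

\subsection{Quartic Action}

Let $V=\f^4/4+\tau\f^2/2$, with $\tau$ real and $\kappa>0$. Theorem \ref{persist} gives a two-parameter family of phases. The symmetry $\f\mapsto-\f$ reverses $\nu(\f)$, so every phase with $\nu(\f)\ne0$ breaks it, even for $D=1$.

One example is the normalized multiple of $\ell_i+\ell_{-i}-2\ell_{-1}$. It was suggested in \cite{GGG} that some generalization of this cycle describes the broken phase of the field theory. Placing it at every site does break the symmetry. The resulting periodic limits are not site positive, however, so they are not the physical broken phase.

For site-positive solutions we can use the theorem of Gunaratnam, Panagiotis, Panis and Severo \cite{GPPS}. It concerns translation-invariant Gibbs measures of this model with absolutely continuous marginals, under which the averages of $\f_x^2$ over centred balls are almost surely bounded. It states that each is a mixture of the plus and minus states. Here the first condition follows from \eqref{realmu} and the second from the ergodic theorem. Thus every normalized, tempered, translation-invariant, site-positive solution has the form
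\[
L=\lambda\,\langle\,\cdot\,\rangle^++(1-\lambda)\,\langle\,\cdot\,\rangle^-,\qquad0\le\lambda\le1.
\]

The case $D=1$ shows that the growth hypotheses cannot be dropped.

\begin{description}
\item[Analyticity in Theorem \ref{complete}:] The step \eqref{step} never increases $\sum_xb_x3^{|x|}$, and preserves it only by moving outwards. So the reduced form of $\f_0^{3^j}$ involves only $|x|\le j$, and contains $\f_j$ with coefficient $\kappa^{(3^j-1)/2}$. By choosing the free values $L(\f_j)$ successively, we can make $L(\f_0^{3^j})$ grow as fast as we wish.
\item[Temperedness in Theorem \ref{collapse}:] Let $\psi$ be a real normalized excited eigenfunction of the kernel $t(\f,\f')=e^{-V(\f)/2+\kappa\f\f'-V(\f')/2}$, with eigenvalue $\lambda>0$. The densities
\[
\lambda^{a-b}\,\psi(\f_a)\,\psi(\f_b)\prod_{a\le x<b}t(\f_x,\f_{x+1})
\]
define a normalized, analytic, site-positive solution. They are not positive, because $\psi$ changes sign. Such excited solutions were already noted in \cite{GGG}.
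\end{description}

\section{Summary and Outlook}\label{sec:sum}

The completeness proposed in \cite{FGGP} holds on infinite lattices, once the cycles carry boundary wave functions. A continuum of phases survives the thermodynamic limit, even if one asks for a positive Hilbert space. Among tempered phases, a positive transfer matrix in every direction leaves only Gibbs states. These results relate to earlier work as follows.

\begin{enumerate}
\item For finitely many variables, the duality between cycles and integration-by-parts identities goes back to Pham \cite{Pham}, and was proved in general by Hien \cite{Hien}. Witten \cite{Witten} developed its use in field theory. Salcedo and Seiler \cite{SS} treat one variable with zeros and singularities of the weight, and \cite{HMSS} tests a two-variable version numerically. Eynard \cite{Eynard} treats the one-matrix model at finite size. Theorem \ref{complete} passes to infinitely many variables, where there is no ordinary integral to start from. The new input is the estimate \eqref{improved}.

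\item Products of one-site cycles on finite lattices appear in \cite{GGG,GG}, and \cite{GGG} also discusses boundary wave functions. Reduction to a finite basis of lattice correlators appears in \cite{Weinzierl}, and Proposition \ref{free}(a) is its direct extension. Theorem \ref{persist} disproves the discreteness assumed in \cite[Section 4]{GG}, at fixed lattice spacing.

\item Infinite cycles are modelled on the boundary laws of Gibbs measure theory \cite{Georgii}. For positive measures on real fields, integration by parts is known to characterize Gibbs states \cite{AKRT}. In Theorem \ref{collapse}, the measure, its real support and its positivity are all conclusions.

\item Chessboard estimates and multiple reflections are standard \cite{FILS,GJ}. We apply them to functionals that are not assumed to be probability measures. In the Ising bootstrap, Cho et al.\ \cite{Cho} observed on small regions that positivity of squares is redundant once reflection positivity is imposed. Theorem \ref{collapse} proves an infinite-volume statement of this kind for scalar fields.
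\end{enumerate}

Our proofs use a fixed lattice spacing and an on-site leading term. They do not cover gauge theories or the continuum limit, and we have not addressed the Mellin--Barnes representations of \cite{FGGP}. Exponential clustering of the new phases is proved only for small $\kappa$. It remains open whether any of them has a continuum limit different from those of the real cycle.

\appendix
\section{Two Analytic Lemmas}

\begin{lemma}\label{moments}
(a) Let $\mu$ be a complex measure on $Y^\Lambda$, with $\Lambda$ finite and $\int\exp(c\sum|\f_x|^n)\,d|\mu|<\infty$ for some $c>0$. If all moments $\int\f^ad\mu$ vanish, then $\mu=0$.

(b) Let $g$ be real. Let $\mu$ be a complex measure on $Y\cup\R$ with vanishing moments, and with $\int|\f|^kd|\mu|\le A(Ak^s)^k$ for some $0<s<2/n$. Suppose $\mu=e^{-g\f^n/n}\psi_\zeta\,d\f$ on each open non-real ray, with $\psi_\zeta\in\E$. Then all these $\psi_\zeta$ vanish.
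\end{lemma}

\begin{proof}
Consider one variable first. The moment bound of (b) holds in (a) with $s=1/n$. Since the moments vanish, the Cauchy transform satisfies
\[
f(z)=\int\frac{d\mu(\f)}{z-\f}=z^{-k}\int\frac{\f^k\,d\mu(\f)}{z-\f}\qquad\text{for every }k.
\]
Take $k$ to be the integer part of $(|z|/(eA))^{1/s}$. This gives $f(z)=O(e^{-c|z|^{1/s}})$ at infinity, in any closed sector that avoids the rays carrying $\mu$. By the Phragm\'en--Lindel\"of theorem, a holomorphic function with this decay in a sector of opening greater than $\pi s$ is zero. The sectors of $\C\setminus Y$ have opening $2\pi/n>\pi s$. So $f=0$ in each such sector that does not meet the support of $\mu$.

In (a), this gives $f=0$ almost everywhere, and so $\pi\mu=\bar\partial f=0$. For several variables, multiply $\mu$ by a polynomial in all variables but the first, and apply this result to the first marginal. It follows that, after restricting the first variable to any Borel set, all moments in the others vanish. By induction $\mu$ vanishes on product sets.

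In (b), each real half-axis either is a ray of $Y$ or bisects a sector. Adjacent sectors cannot both be bisected, since $2\pi/n<\pi$. So $f=0$ on at least one side of each non-real ray. The jump of $f$ across that ray is $\pm2\pi i\,e^{-gz^n/n}\psi_\zeta(z)$. If $f=0$ on both sides, we are done.

Otherwise $f$ equals this jump, up to sign, throughout the half-sector between the ray and the real axis. In a closed subsector near that axis, $\operatorname{Re}(gz^n)\le-c|z|^n$, while $f$ is bounded at infinity. Hence $\psi_\zeta=O(e^{-c|z|^n/n})$ there. Since $\psi_\zeta$ has order less than $n$, the mean of $\log|\psi_\zeta|$ over large circles tends to $-\infty$. Jensen's formula then forces $\psi_\zeta=0$.
\end{proof}

\begin{lemma}\label{rough}
Let $L$ be a tempered solution and let $c,\delta>0$. There is a constant $K$ with the following property. If $\Delta$ has $N\ge1$ sites and $F$ is entire on $\C^\Delta$ with $|F|\le\exp\big(c\sum_{x\in\Delta}(1+|\f_x|^r)\big)$, then $|L(F)|\le\exp(KN^{1+\delta})$.
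\end{lemma}

\begin{proof}
Write $k=|a|$. Cauchy's estimate with radii $a_x^{1/r}$ gives $|F_a|\le e^{c(N+k)}(a!)^{-1/r}$. Put
\[
\varepsilon=sq^{-R},\qquad\alpha=\frac1r-\frac1n-\varepsilon,
\]
and fix $R$ so large that $\alpha>0$ and $\varepsilon/\alpha\le\delta$. Since the graph has bounded degree, $m=\lceil sr|\Delta_R|\rceil=O(N)$.

In \eqref{improved}, use $k^m\le m!\,e^k$ and $k^k\le e^kk!\le(eN)^ka!$. For a constant $c_1$ independent of $\Delta$, this yields
\[
|L(F)|\le c_1^N\,m!\,\Big(\sum_{j\ge0}\frac{(c_1N^\varepsilon)^j}{(j!)^\alpha}\Big)^N.
\]
For $y>0$ we have
\[
\sum_j\frac{y^j}{(j!)^\alpha}\le2\sup_j\frac{(2y)^j}{(j!)^\alpha}\le2\exp\big(\alpha(2y)^{1/\alpha}\big).
\]
Therefore $\log|L(F)|\le c_2\big(N\log(2N)+N^{1+\varepsilon/\alpha}\big)\le KN^{1+\delta}$.
\end{proof}

\end{document}
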